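\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{iconjecture}{Conjecture}
\newtheorem*{itheorem}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\SJord}{SJord}
\DeclareMathOperator{\TAG}{TAG}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\TKK}{\mathfrak{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
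\newcommand{\fp}{\mathfrak{p}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calQ}{\mathcal{Q}}

\begin{document}

\title[Free Lie algebras in the Tits--Kantor--Koecher category]{The homology of free Lie algebras\\ in the Tits--Kantor--Koecher category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider free Lie algebras in the category of $\fsl$-modules with only trivial and adjoint components. For every object of generators and every $k$, we determine which irreducible $\fsl$-modules occur in the $k$-th homology. For two adjoint generators, we compute the homology completely, using syzygies of Pfaffians. The vanishing conjectured by Kashuba and Mathieu, and in greater generality by Dotsenko and Kashuba, was known to fail from a computer calculation of Dotsenko and Hentzel. We show that, outside the classical cases, it fails in every homological degree $k\ge3$, with the single exception of $k=3$ for two adjoint generators. We also find the minimal generating module of the ideal of special Jordan identities in three variables.
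\end{abstract}

\maketitle

\section{Introduction}

The homology of a free Lie algebra vanishes above degree one. This paper examines what remains of that fact when freeness is understood within a class of Lie algebras with restricted $\fsl$-weights.

Let $L(m)$ be the irreducible $\fsl$-module of highest weight $m$, and let $\TKK$ be the category of modules of the form $L(0)\otimes A\oplus L(2)\otimes B$. Each object $U$ of $\TKK$ generates a free Lie algebra $\Lie^{\TKK}(U)$ in that category. Kashuba and Mathieu \cite{KM} showed that $\Lie^{\TKK}(L(2)\otimes B)$ is obtained from the free Jordan algebra on $B$ by the functorial Tits--Kantor--Koecher construction of Allison and Gao \cite{AG}. They proposed the case $A=0$ of the following statement, and deduced from it a character formula for free Jordan algebras. The general case is the main conjecture of Dotsenko and Kashuba \cite{DK}.

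\begin{iconjecture}
For $k\ge2$, neither $L(0)$ nor $L(2)$ occurs in $H_k(\Lie^{\TKK}(U))$.
\end{iconjecture}

Two cases are classical. For $B=0$ one has an ordinary free Lie algebra, and for $U=L(2)$ one has $H_k\cong L(2k)$ by a theorem of Garland and Lepowsky \cite{GL}, see \cite[Sec.~4.1]{KM}. Dotsenko and Kashuba proved the analogue of the conjecture for associative algebras, refuted it for commutative associative algebras, and left the Lie case open. Later, Dotsenko and Hentzel \cite{DH} found by computer that the character formula gives a wrong dimension in degree $19$ of the free Jordan algebra on two generators. Thus the conjecture is false when $\dim B\ge2$. A comparison of dimensions, however, detects only an Euler characteristic, and does not locate the unexpected homology. Our principal result does so for all $U$, and treats all irreducible modules at once.

\begin{itheorem}
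Let $U=L(0)\otimes A\oplus L(2)\otimes B$, where $B\ne0$ and $U\not\cong L(2)$, and let $k\ge2$. The module $L(2j)$ occurs in $H_k(\Lie^{\TKK}(U))$ if and only if $0\le j\le k$ and the pair $(k,j)$ is not one of
\[
\begin{array}{ll}
(2,0),\ (2,1),\ (3,0),\ (3,1),\ (4,0)&\quad\text{if } U\cong L(2)\oplus L(2),\\[2pt]
(2,0),\ (2,1),\ (3,0)&\quad\text{otherwise.}
\end{array}
\]
In particular, the conjecture holds only in the two classical cases.
\end{itheorem}

For $A=0$, the three vanishing statements in the second line go back to \cite{KM}; the theorem says that from three generators on there are no others. The proof uses no computer calculations. It rests on a formula (Theorem~\ref{th:formula}) for the entire homology of the Tits--Kantor--Koecher algebra of the reversible elements of a free associative algebra. We obtain it by relating the Chevalley--Eilenberg complex to a Koszul complex of classical invariant theory, whose homology is given by a theorem of Sam, Snowden and Weyman \cite{SSW}. For $U=L(2)\oplus L(2)$, the formula gives all the multiplicities and explains the number $19$. For the other objects $U$ of the main theorem we determine which modules occur, but not all their multiplicities.

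We give three applications. The character formula of \cite{KM} already fails in degree $13$ for three generators (Corollary~\ref{cor:13}). The question of Lau and Mathieu \cite{LM} on the property $FP_\infty$ has a negative answer in the remaining case of two generators, and for three or more generators even $FP_3$ fails (Corollary~\ref{cor:FP}). Finally, the ideal of special identities in three variables has exactly $3\binom{n-6}{2}$ minimal generators in each degree $n\ge8$ (Theorem~\ref{th:special}).

\section{Preliminaries and recollections}

The ground field $\kk$ has characteristic zero, and homology has trivial coefficients unless a module is indicated. For a completely reducible $\fsl$-module $M$, we write $M^{\TKK}$ for the sum of its trivial and adjoint isotypic components.

\subsection{Free Lie algebras in \texorpdfstring{$\TKK$}{T}}

The algebra $\Lie^{\TKK}(U)$ is the quotient of the free Lie algebra $\Lie(U)$ by the ideal generated by all components $L(m)$ with $m\ne0,2$, see \cite{DK}. We abbreviate
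\[
\fg(V):=\Lie^{\TKK}(L(2)\otimes V).
\]
A basis of $V$ gives a multigrading of $\fg(V)$ and of its homology. If $U'$ is a direct summand of $U$, then $\Lie^{\TKK}(U')$ is a retract of $\Lie^{\TKK}(U)$, so the homology of the former is a direct summand of the homology of the latter.

For $A=0$, the assertions about trivial coefficients in the next proposition are due to Kashuba and Mathieu \cite{KM}.

\begin{proposition}\label{prop:low}
Let $\fg=\Lie^{\TKK}(U)$.
\begin{enumerate}
\item We have $H_1(\fg)\cong U$ and $H_2(\fg)^{\TKK}=0$.
\item If $M$ is a non-negatively graded $\fg$-module in $\TKK$, then $H_2(\fg,M)^{\fsl}=0$.
\item We have $H_3(\fg)^{\fsl}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel $\mathfrak r$ of $\Lie(U)\to\fg$ lies in degrees at least two. Hence $H_1(\fg)\cong U$, and $H_2(\fg)\cong\mathfrak r/[\Lie(U),\mathfrak r]$ by the Hopf formula. The latter space is spanned by the images of the generators of $\mathfrak r$, which proves (1).

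For (2), filter $M$ by the submodules $M_{\ge n}$. The induced filtration of the chain complex is finite in each internal degree. The successive quotients $M_n$ are trivial $\fg$-modules, and $(H_2(\fg)\otimes M_n)^{\fsl}=0$ by (1).

For (3), note that the homogeneous components of $H_3(\fg)^{\fsl}$ are polynomial functors of $(A,B)$ of positive degree. By polarization, it suffices to treat classes that have degree one in a summand $U''$ of $U=U'\oplus U''$. Let $M$ be the part of $\fg$ of degree one in $U''$. The part of the chain complex of $\fg$ of degree one in $U''$ is the chain complex of $\Lie^{\TKK}(U')$ with coefficients in $M$, shifted by one, so (2) applies.
\end{proof}

\subsection{Jordan algebras and reversible elements}\label{sec:jordan}

For a Jordan algebra $J$, the Tits--Allison--Gao algebra is $\TAG(J)=L(2)\otimes J\oplus\calB(J)$, where $\calB(J)$ is the quotient of $\Lambda^2(J)$ by the span of all $a\wedge a^2$. The element $a\wedge b$ acts on both summands through the derivation $\partial_{a,b}\colon c\mapsto a(cb)-(ac)b$, and
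\[
[u\otimes a,u'\otimes b]=[u,u']\otimes ab+K(u,u')\,a\wedge b
\]
for a suitable nonzero multiple $K$ of the Killing form. By \cite{KM}, we have $\fg(V)\cong\TAG(\Jord(V))$, where $\Jord(V)$ is the free non-unital Jordan algebra.

Let $R=\bigoplus_{n\ge1}V^{\otimes n}$ be the free non-unital associative algebra, let $w\mapsto w^*$ be the reversal of words, and let $R^{\pm}$ be its $(\pm1)$-eigenspaces. The space $R^+$ of reversible elements is a Jordan algebra under $\frac12(ab+ba)$, and its subalgebra generated by $V$ is the free special Jordan algebra $\SJord(V)$. Inside $\Mat_2(R)$, consider the Lie algebras
\[
\fp(V):=\fsl\otimes R^+\oplus 1\otimes R^-,\qquad
\fh(V):=\fsl\otimes R^+\oplus 1\otimes(R^-\cap[R,R]).
\]
By \cite[Sec.~2.2]{KM}, the second one is the Tits--Kantor--Koecher algebra of $R^+$. Put $C:=R/([R,R]+R^+)$, and let $\tau\colon\Mat_2(R)\to C$ be induced by the trace. The map $\tau$ kills commutators. Since $[R,R]$ is stable under reversal, there is an exact sequence
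\begin{equation}\label{eq:trace}
0\to\fh(V)\to\fp(V)\xrightarrow{\ \tau\ }C\to0 .
\end{equation}
The identity map of $L(2)\otimes V$ extends to a morphism $\pi\colon\fg(V)\to\fh(V)$. On the multiplicity spaces of $L(2)$, it is the natural map $\Jord(V)\to R^+$.

\subsection{Partitions}

We follow \cite[Chapter I]{Mac} for symmetric functions. Thus $\lambda'$ is the conjugate of $\lambda$, and the Frobenius symbol $(a_1,\dots,a_t\mid b_1,\dots,b_t)$ lists the arms $a_i=\lambda_i-i$ and the legs $b_i=\lambda'_i-i$ of the diagonal boxes. The partition $\mu\cup\nu$ is formed by the rows of $\mu$ and $\nu$ together, and $s_{\mu\cup\nu}$ occurs exactly once in $s_\mu s_\nu$. Schur functors are denoted by $S^\lambda$.

Let $\calQ$ be the set of partitions of the form $(a_1,\dots,a_t\mid a_1-1,\dots,a_t-1)$, $t\ge0$. Littlewood's formulas \cite[Sec.~I.5, Ex.~9]{Mac} state that
\begin{equation}\label{eq:littlewood}
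\Lambda^n(S^2X)\cong\bigoplus_{\mu\in\calQ,\ |\mu|=2n}S^\mu X,\qquad
\Lambda^n(\Lambda^2X)\cong\bigoplus_{\mu\in\calQ,\ |\mu|=2n}S^{\mu'}X.
\end{equation}

\begin{definition}
For a partition $\lambda$ of $2n$, we define the $GL(V)$-module
\[
\Phi_\lambda(V):=\Hom_{GL(X)}\bigl(S^\lambda X,\Lambda^n(S^2X\otimes V)\bigr),\qquad\dim X\ge2n.
\]
\end{definition}

If $\dim V=d$, then by \eqref{eq:littlewood} the component of $\Phi_\lambda(V)$ of multidegree $(n_1,\dots,n_d)$ has dimension
\begin{equation}\label{eq:weights}
\sum_{\mu^{(l)}\in\calQ,\ |\mu^{(l)}|=2n_l}\bigl\langle s_\lambda,\ s_{\mu^{(1)}}\cdots s_{\mu^{(d)}}\bigr\rangle .
\end{equation}

The following partitions will index the homology.

\begin{definition}\label{def:lambda}
Let $j\ge0$, and let $P$ be a finite subset of $N_j:=\{1,2,3,\dots\}\setminus\{2j+1\}$. Arrange the elements of $P$ and the negatives of the elements of $N_j\setminus P$ in a sequence $c_1>c_2>\cdots$. We denote by $\lambda(j,P)$ the partition whose $i$-th column has length $c_i+i+1$, and put
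\[
n(j,P):=j+\sum_{p\in P}p,\qquad k(j,P):=j+\#\{p\in P\colon p>2j+1\}.
\]
\end{definition}

We have $\lambda(j,\varnothing)=(2j)$, and adding $p$ to $P$ adds $2p$ boxes, so $|\lambda(j,P)|=2n(j,P)$. By \cite[I.(1.7)]{Mac}, the legs of this partition are the non-negative numbers among the $c_i+1$, and its arms are those $a\ge0$ for which $-a-2$ is not among the $c_i$. That is,
\begin{equation}\label{eq:frobenius}
\begin{aligned}
&\text{the arms are } p-2 \text{ for } p\in P\cup\{2j+1\},\ p\ge2;\\
&\text{the legs are } p+1 \text{ for } p\in P, \text{ and also } 0 \text{ if } j>0 \text{ and } 1\notin P.
\end{aligned}
\end{equation}

\subsection{Littlewood complexes}

Let $E=L(1)$, with its symplectic form $\omega$. For a vector space $X$, the form gives an inclusion $\Lambda^2X\subset S^2(X\otimes E)$, and hence a Koszul complex
\[
K_i(X)=\Lambda^i(\Lambda^2X)\otimes S(X\otimes E).
\]
Its $\fsl$-invariant part computes the syzygies of the $4\times4$ Pfaffians of a generic skew-symmetric matrix, found by J\'ozefiak, Pragacz and Weyman \cite{JPW}. We need all isotypic components.

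Let $W$ be the Coxeter group of finitary signed permutations of integer sequences, generated by the adjacent transpositions and the sign change of the first term. Put $\rho=(-2,-3,-4,\dots)$. The following is the case of $Sp(2)$ in \cite[Sec.~3.4 and Th.~3.6]{SSW}; see also the earlier work of Enright \cite{En}. It is stated there over $\mathbb C$, which suffices since the complex is defined over $\mathbb Q$.

\begin{theorem}[Sam--Snowden--Weyman]\label{th:SSW}
The module $H_i(K_\bullet(X))$ is the direct sum of $S^\lambda X\otimes L(m)$ over all pairs $(\lambda,m)$ such that $w(\lambda'+\rho)=(1^m)+\rho$ for an element $w\in W$ of length $i$.
\end{theorem}

\begin{corollary}\label{cor:SSW}
The part of $H_{n-k}(K_\bullet(X))$ of degree $2n$ in $X$ is the direct sum of $S^{\lambda(j,P)}X\otimes L(2j)$ over all $(j,P)$ with $n(j,P)=n$ and $k(j,P)=k$.
\end{corollary}

\begin{proof}
In even degree in $X$, only even $m=2j$ occur. The sequence $(1^{2j})+\rho$ lists the negatives of the elements of $N_j$ in decreasing order. The decreasing sequences in its orbit are therefore those of Definition~\ref{def:lambda}. For such a sequence, the length of $w$ is the number of reflecting hyperplanes that separate it from $(1^{2j})+\rho$. This number is
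\[
\#\{a\colon c_a>0\}+\#\{a<b\colon c_a+c_b>0\}=\sum_{p\in P}\#\{q\in N_j\colon q\le p\}=n(j,P)-k(j,P).\qedhere
\]
\end{proof}

\section{The Lie algebra of reversible elements}

This section computes the homology of $\fh(V)$ for every finite-dimensional $V$, and uses the answer to compare $\fh(V)$ with $\fg(V)$.

We first build a complex out of $K_\bullet(X)$. Let $X$ have a basis indexed by the set $\Omega=\{1^-,1^+,\dots,n^-,n^+\}$, and let $D_n$ be the linear dual of the part of $K_\bullet(X)$ of weight $(1,\dots,1)$. Identifying $E^*$ with $E$, we see that $D_n$ is spanned by the elements
\[
\theta_{h_1h_1'}\wedge\dots\wedge\theta_{h_ih_i'}\otimes\bigotimes_{h\text{ free}}u_h .
\]
Here the $\{h_a,h'_a\}$ are disjoint pairs in $\Omega$, we have $\theta_{hh'}=-\theta_{h'h}$, and a vector $u_h\in E$ is given for each free (that is, unpaired) $h\in\Omega$. We place this element in homological degree $n-i$. The differential $\partial$ is a sum over the unordered pairs $\{h,h'\}$ of free elements: each term deletes $u_h$ and $u_{h'}$, and multiplies on the left by $\omega(u_h,u_{h'})\theta_{hh'}$.

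The symmetric group $S_{2n}$ of $\Omega$ acts on $D_n$. Let $G_n=S_2\wr S_n$ be the subgroup that permutes the pairs $\{l^-,l^+\}$. It acts on $V^{\otimes n}\otimes\sgn$ through its quotient $S_n$, and we put
\[
D(V):=\bigoplus_{n\ge0}\bigl(D_n\otimes V^{\otimes n}\otimes\sgn\bigr)_{G_n}.
\]
The next proof reads this complex in terms of graphs, in the manner of the stable homology computations of Loday and Procesi \cite{LP} and of Kontsevich \cite{Ko}. Here the size of the matrices stays equal to two.

\begin{proposition}\label{prop:graphs}
There is an $\fsl$- and $GL(V)$-equivariant quasi-isomorphism from the Chevalley--Eilenberg complex of $\fh(V)$ to $D(V)$.
\end{proposition}

\begin{proof}
View a spanning element of $D(V)$ as a graph. Its $l$-th vertex carries a vector $v_l\in V$ and has two half-edges $l^\pm$, each $\theta_{hh'}$ is an oriented edge, and each free half-edge carries a vector of $E$. We write the element as a product of anticommuting symbols, one for each edge and one for each vertex, starting from the order in which the edges come first. Reversing an edge changes the sign, while exchanging the names of the two half-edges at a vertex does not.

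Each connected component is a path, of homological degree one, or a cycle, of degree zero. The parity of the degree is that of the number of symbols. Disjoint union therefore makes $D(V)$ the free graded commutative algebra on the span of paths and cycles.

\emph{Paths.} For $u,u'\in E$ and a word $w=v_1\cdots v_l$, put
\[
\langle u\otimes w\otimes u'\rangle:=v_1\,\theta_{1^+2^-}\,v_2\cdots\theta_{(l-1)^+l^-}\,v_l,
\]
with $u$ placed at $1^-$ and $u'$ at $l^+$. The only nontrivial symmetry of a path is its reversal. It reverses the order of $2l-1$ odd symbols, which gives $(-1)^{l-1}$, and the orientation of $l-1$ edges, which gives $(-1)^{l-1}$ again. So the span of paths is the space of coinvariants of $E\otimes R\otimes E$ under the involution
\[
\sigma(u\otimes w\otimes u')=u'\otimes w^*\otimes u .
\]
Identify $E\otimes R\otimes E$ with $\Mat_2(R)$ by letting $u\otimes u'$ act on $E$ as $z\mapsto\omega(u',z)u$. This operator has trace $\omega(u',u)$, and
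\[
(u\otimes w\otimes u')(t\otimes w'\otimes t')=\omega(u',t)\,u\otimes ww'\otimes t',\qquad\sigma(ab)=-\sigma(b)\sigma(a).
\]
The fixed space of $\sigma$ is $S^2E\otimes R^+\oplus\Lambda^2E\otimes R^-=\fp(V)$. We identify the span of paths with $\fp(V)$ by $\langle a\rangle\mapsto\hat a:=a+\sigma(a)$.

\emph{Cycles.} Put $(w):=v_1\theta_{1^+2^-}v_2\cdots v_l\theta_{l^+1^-}$. The symmetry group of a cycle is dihedral of order $2l$. A rotation moves an even number of symbols and produces no sign. A reflection reverses the path above and one more edge, so $(w^*)=-(w)$. Hence the span of cycles is $C$, and
\[
D(V)\cong\Lambda(\fp(V))\otimes S(C).
\]

\emph{The differential.} A term of $\partial$ either closes up a path or joins two paths. Let $a=u\otimes w\otimes u'$. Closing up $\langle a\rangle$ gives $-\omega(u',u)(w)$, since the new edge has to be moved past an odd number of symbols. This equals $-\tau(a)=-\frac12\tau(\hat a)$. For the same reason, joining the right end of $\langle a\rangle$ to the left end of $\langle b\rangle$ in $\langle a\rangle\langle b\rangle$ gives $-\langle ab\rangle$. The four ways to join the two paths thus add up to $-\langle\hat a\hat b\rangle$, which corresponds to $-\hat a\hat b-\sigma(\hat a\hat b)=-[\hat a,\hat b]$. Consequently, for $p_1,\dots,p_k\in\fp(V)$ and $c\in S(C)$,
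\begin{align*}
\partial(p_1\wedge\dots\wedge p_k\otimes c)={}&\sum_{s<t}(-1)^{s+t}[p_s,p_t]\wedge\bigwedge_{i\ne s,t}p_i\otimes c\\
&+\frac12\sum_s(-1)^s\bigwedge_{i\ne s}p_i\otimes\tau(p_s)c .
\end{align*}

By \eqref{eq:trace}, the Chevalley--Eilenberg complex $\Lambda(\fh(V))$ is a subcomplex. Filter both complexes by the total number of factors from $\fp(V)$ and $C$; the filtration is finite in each degree in $V$. The first sum lowers that number and the second preserves it. The associated graded complex of $D(V)$ is therefore the Koszul complex of the surjection $-\frac12\tau\colon\fp(V)\to C$, whose homology is $\Lambda(\ker\tau)=\Lambda(\fh(V))$. So the inclusion is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{th:formula}
For every $k\ge0$, there is an isomorphism of $\fsl$- and $GL(V)$-modules
\[
H_k(\fh(V))\cong\bigoplus_{(j,P)\colon k(j,P)=k}L(2j)\otimes\Phi_{\lambda(j,P)}(V).
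\]
The summand indexed by $(j,P)$ has degree $n(j,P)$ in $V$.
\end{theorem}

\begin{proof}
For $|\lambda|=2n=\dim X$, the subspace of weight $(1,\dots,1)$ in $S^\lambda X$ is the Specht module $[\lambda]$. Specht modules and the modules $L(m)$ are self-dual. By Corollary~\ref{cor:SSW}, $H_k(D_n)$ is thus the sum of $[\lambda(j,P)]\otimes L(2j)$ over all $(j,P)$ with $n(j,P)=n$ and $k(j,P)=k$. Taking $G_n$-coinvariants is exact. By Schur--Weyl duality,
\[
([\lambda]\otimes V^{\otimes n}\otimes\sgn)_{G_n}\cong\Hom_{GL(X)}\bigl(S^\lambda X,(X^{\otimes2n}\otimes V^{\otimes n}\otimes\sgn)_{G_n}\bigr)=\Phi_\lambda(V).
\]
Proposition~\ref{prop:graphs} completes the proof.
\end{proof}

When $\dim V$ is small, many of these summands vanish. To see which ones, let $\varphi_\lambda(v_1,\dots,v_d)$ be the character of $\Phi_\lambda(V)$, so that
\[
F:=\sum_\lambda\varphi_\lambda s_\lambda(x)=\prod_{l=1}^d\prod_{a\le b}(1+v_lx_ax_b).
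\]
Evaluate $F$ on the union of two alphabets $x$ and $y$, and apply the involution $s_\gamma\mapsto s_{\gamma'}$ in $y$. Then $s_\lambda$ becomes $s_\lambda(x|y)=\sum_\gamma s_{\lambda/\gamma}(x)s_{\gamma'}(y)$, and the Cauchy formulas together with \eqref{eq:littlewood} give
\begin{equation}\label{eq:super}
\sum_\lambda\varphi_\lambda s_\lambda(x|y)=\prod_{l=1}^d\frac{\prod_{a\le b}(1+v_lx_ax_b)\prod_{a<b}(1+v_ly_ay_b)}{\prod_{a,b}(1-v_lx_ay_b)} .
\end{equation}

\begin{proposition}\label{prop:inequality}
Let $r=|P|$. If $\Phi_{\lambda(j,P)}(V)$ is nonzero in multidegree $(n_1,\dots,n_d)$, then
\[
\frac{r(r+3)}2-j\le\sum_{l=1}^d\min\left(n_l,\binom r2\right).
\]
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(j,P)$ and $n=n(j,P)=\sum n_l$, and take $y=(y_1,\dots,y_r)$ in \eqref{eq:super}. The partition $\gamma$ formed by the first $r$ columns of $\lambda$ has size
\[
\sum_{p\in P}p+\sum_{i=1}^r(i+1)=n-j+\frac{r(r+3)}2 .
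\]
There are no cancellations on the left of \eqref{eq:super}, so the coefficient of $v_1^{n_1}\cdots v_d^{n_d}$ contains a monomial of degree $|\gamma|$ in $y$. On the right, a monomial of degree $n_l$ in $v_l$ from the $l$-th factor uses at most $\min(n_l,\binom r2)$ terms $v_ly_ay_b$. Its degree in $y$ is therefore at most $n_l+\min(n_l,\binom r2)$. Summing over $l$ gives the claim.
\end{proof}

\begin{corollary}\label{cor:small}
Suppose that $j\le1$, that $P\ne\varnothing$, and that $\Phi_{\lambda(j,P)}(\kk^3)$ is nonzero in multidegree $(n_1,n_2,n_3)$. Then $|P|\ge3$. If $n_3\le1$, then $|P|\ge4$. If $n_3=0$, then $|P|\ge5$.
\end{corollary}

\begin{proof}
For $r=1,2,3,4$, the left side of the inequality is at least $1,4,8,13$, respectively. The right side is at most $0,3,9,18$ in general, at most $0,3,7,13$ if $n_3\le1$, and at most $0,2,6,12$ if $n_3=0$.
\end{proof}

\begin{proposition}\label{prop:compare}
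Let $\dim V=3$. The map $\pi\colon\fg(V)\to\fh(V)$ is surjective, and its kernel $\fk$ satisfies
\[
\fk/[\fg(V),\fk]\cong H_2(\fh(V))^{\TKK}.
\]
Moreover, $\fk$ vanishes in all multidegrees with $n_3\le1$. In particular, $\fg(\kk^2)\cong\fh(\kk^2)$.
\end{proposition}

\begin{proof}
If $k(j,P)=1$, then $j\le1$ and $|P|\le2$. By Corollary~\ref{cor:small}, only $(1,\varnothing)$ contributes to $H_1(\fh(V))$, which is therefore $L(2)\otimes V$. Since $\fh(V)$ is positively graded, $\pi$ is surjective. As $\pi$ is an isomorphism on $H_1$, the five-term exact sequence gives
\[
H_2(\fg(V))\to H_2(\fh(V))\to\fk/[\fg(V),\fk]\to0.
\]
The last term lies in $\TKK$, so the stated isomorphism follows from Proposition~\ref{prop:low}(1).

If $k(j,P)=2$ and $j\le1$, then $1\le|P|\le3$. By Corollary~\ref{cor:small}, $\fk/[\fg(V),\fk]$ vanishes for $n_3\le1$. A nonzero component of $\fk$ of least total degree among those with $n_3\le1$ would survive in this quotient, so there is none.
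\end{proof}

\begin{remark}
On the adjoint components, the surjectivity and the vanishing just proved are the theorems of Cohn \cite{Co}, Shirshov \cite{Sh} and Macdonald \cite{Mac60}. By surjectivity, for $\dim V\le3$ the algebra $\fh(V)$ is the Lie subalgebra generated by $L(2)\otimes V$ in the free associative algebra in $\TKK$, which is identified with $\TAG(\SJord(V))$ in \cite{DK}. So Theorem~\ref{th:formula} computes the homology of that algebra too.
\end{remark}

\section{Two adjoint generators}

Throughout this section $\dim V=2$, so that Theorem~\ref{th:formula} describes the homology of $\fg(V)$. Our task is to decide which $\fsl$-modules really appear in it. We begin with a way to produce nonzero summands.

\begin{definition}
A pair $(j,s)$ of non-negative integers is \emph{good} if there are a set $P_0\subset\{1,\dots,2j\}$, partitions $\mu_0,\nu\in\calQ$, and a partition $\kappa$ such that
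\begin{itemize}
\item $\mu_0\subset\lambda(j,P_0)$, and the skew diagram $\lambda(j,P_0)/\mu_0$ is a translate of $\kappa$;
\item $\kappa\subset\nu$, and $\nu/\kappa$ has $4s$ boxes, with at most $s$ in each row.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:good}
If $(j,s)$ is good, then $L(2j)$ occurs in $H_{j+s}(\fg(V))$.
\end{proposition}

\begin{proof}
Choose integers $p_1>\dots>p_s$, with $p_s$ sufficiently large and $p_i-p_{i+1}\ge5$. Put $P=P_0\cup\{p_1,\dots,p_s\}$, so that $k(j,P)=j+s$. By \eqref{eq:frobenius}, the Frobenius symbol of $\lambda=\lambda(j,P)$ is obtained from that of $\lambda(j,P_0)$ by inserting the hooks $(p_i-2\mid p_i+1)$ at the front. Let $\mu\in\calQ$ be obtained in the same way from $\mu_0$ and the hooks $(p_i-2\mid p_i-3)$.

The diagram $\lambda/\mu$ consists of a translate of $\kappa$ and of four boxes at the bottom of each of the first $s$ columns. No two of these pieces share a row or a column. Hence $s_{\lambda/\mu}=s_\kappa e_4^s$, and
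\[
\langle s_\lambda,s_\mu s_\nu\rangle=\langle e_4^s,s_{\nu/\kappa}\rangle=\langle h_4^s,s_{\nu'/\kappa'}\rangle .
\]
The columns of $\nu'/\kappa'$ have at most $s$ boxes, so $s_{\nu'/\kappa'}$ is nonzero in $s$ variables. It therefore contains some $s_\gamma$, where $\gamma$ is a partition of $4s$ with at most $s$ parts. Such a partition dominates $(4^s)$, so $\langle h_4^s,s_\gamma\rangle>0$. By \eqref{eq:weights}, $\Phi_\lambda(V)\ne0$.
\end{proof}

\begin{proposition}\label{prop:list}
The pair $(j,s)$ is good in each of the following cases: $s=0$; $s\ge5$; $j=1$ and $s\ge3$; $j\ge2$.
\end{proposition}

\begin{proof}
If $(j,s)$ is good, then so is $(j+2,s)$. Indeed, by \eqref{eq:frobenius} the partition $\lambda(j+2,P_0\cup\{2j+1\})$ is obtained from $\lambda(j,P_0)$ by adding the outer hook $(2j+3\mid2j+2)$. Adding the same hook to $\mu_0$ keeps it in $\calQ$, and merely translates the skew diagram.

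Let $j\le1$, and let $s=0$ or $s\ge5$. Take $P_0=\varnothing$, $\mu_0=(2j)$ and $\kappa=\varnothing$. Since $2s\le\binom s2$, the number $2s$ is a sum of distinct integers $a_i\in\{1,\dots,s-1\}$. The partition $\nu\in\calQ$ with arms $a_i$ has $4s$ boxes and at most $s$ columns, as required.

In view of the step $j\mapsto j+2$, only eight pairs remain. They are covered by the following table.
\[
\begin{array}{c|c|c|c|c|l}
(j,s)&P_0&\lambda(j,P_0)&\mu_0&\kappa&\quad\nu\\ \hline
(1,3)&\{1,2\}&(2^4)&\varnothing&(2^4)&(5,5,5,5)=(4,3,2,1\mid3,2,1,0)\\
(1,4)&\{1,2\}&(2^4)&\varnothing&(2^4)&(6,6,6,3,3)=(5,4,3\mid4,3,2)\\
(2,1)&\varnothing&(4)&\varnothing&(4)&(5,1,1,1)=(4\mid3)\\
(2,2)&\{1,2,3,4\}&(4^6)&(4^3)&(4^3)&(6,6,4,2,2)=(5,4,1\mid4,3,0)\\
(2,3)&\{1,2,3,4\}&(4^6)&(4^3)&(4^3)&(6,6,6,3,3)=(5,4,3\mid4,3,2)\\
(2,4)&\{1,2,3,4\}&(4^6)&(4^3)&(4^3)&(7,7,6,3,3,2)=(6,5,3\mid5,4,2)\\
(3,1)&\varnothing&(6)&(2)&(4)&(5,1,1,1)=(4\mid3)\\
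(3,2)&\varnothing&(6)&\varnothing&(6)&(8,1^6)=(7\mid6)
\end{array}
\]
\end{proof}

\begin{theorem}\label{th:two}
For $\dim V=2$, we have
\[
H_k(\fg(V))\cong\bigoplus_{(j,P)\colon k(j,P)=k}L(2j)\otimes\Phi_{\lambda(j,P)}(V).
\]
For $k\ge2$, the module $L(0)$ occurs in it if and only if $k\ge5$, the module $L(2)$ if and only if $k\ge4$, and the module $L(2j)$ with $j\ge2$ if and only if $k\ge j$.
\end{theorem}

\begin{proof}
The formula follows from Theorem~\ref{th:formula} and Proposition~\ref{prop:compare}. We always have $k(j,P)\ge j$. If $j\le1$ and $k\ge2$, then $P\ne\varnothing$, so a nonzero summand has $|P|\ge5$ by Corollary~\ref{cor:small}. It follows that $k\ge|P|-j\ge5-j$. The converse follows from Propositions~\ref{prop:good} and~\ref{prop:list}.
\end{proof}

\begin{example}
The condition $|P|\ge5$ also locates the first classes that contradict the conjecture. For $j=1$, the least value of $n(j,P)$ is $19$, attained only at $P=\{1,2,4,5,6\}$, where $\lambda=(5^7,3)$. For $j=0$ it is $20$, attained only at $P=\{2,3,4,5,6\}$, where $\lambda=(5^8)$. The two largest partitions in $\calQ$ with at most five columns are $(5^4)$ and $(5^3,3)$, and all the others have at most $16$ boxes. By \eqref{eq:weights}, the first adjoint and the first trivial classes in higher homology are
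\[
L(2)\otimes S^{10,9}V\subset H_4(\fg(V)),\qquad L(0)\otimes S^{10,10}V\subset H_5(\fg(V)).
\]
This accounts for the agreement up to degree $18$ and the discrepancy in degree $19$ found in \cite{DH}.
\end{example}

\section{Arbitrary generators}

No description of free Jordan algebras on three or more generators is known. Nevertheless, Proposition~\ref{prop:compare} gives enough information to find the two kinds of classes that the main theorem still requires.

\begin{proposition}\label{prop:three}
Let $\dim V=3$.
\begin{enumerate}
\item For every $q\ge0$, the module $L(2)$ occurs in $H_3(\fg(V))$ in multidegree $(6+q,6,1)$.
\item The module $L(0)$ occurs in $H_4(\fg(V))$ in multidegree $(7,6,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The partition $\mu_q:=(4+q,4,4,1^q)=(3+q,2,1\mid2+q,1,0)$ belongs to $\calQ$ and has size $2(6+q)$. The partitions $(4^3)$, $(2)$ and $(3,1)$ also belong to $\calQ$.

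For (1), take $P=\{1,2,4,5+q\}$. Then $k(1,P)=3$, and
\[
\lambda(1,P)=(4+q,4^5,2,1^q)=\mu_q\cup(4^3)\cup(2).
\]
By \eqref{eq:weights} and Theorem~\ref{th:formula}, $L(2)$ occurs in $H_3(\fh(V))$ in multidegree $(6+q,6,1)$. In that multidegree the chain complexes of $\fg(V)$ and $\fh(V)$ coincide, by Proposition~\ref{prop:compare}.

For (2), take $P=\{2,3,4,6\}$. Then $k(0,P)=4$ and $\lambda:=\lambda(0,P)=(5,4^6,1)$. Removing $\mu_1\cup(4^3)=(5,4^5,1)$ from $\lambda$ leaves a row of three boxes and a separate box. The corresponding skew Schur function is $h_3h_1$, which contains $s_{3,1}$. So $L(0)$ occurs in $H_4(\fh(V))$ in multidegree $(7,6,2)$.

It remains to lift this class. Let $M$ be the part of $\fk$ with $n_3=2$; it is a graded $\fg(\kk^2)$-module in $\TKK$. Since $\fk$ vanishes for $n_3\le1$, the kernel of the surjection $\Lambda(\fg(V))\to\Lambda(\fh(V))$ in multidegrees with $n_3=2$ is $\Lambda(\fg(\kk^2))\otimes M$. This is the chain complex of $\fg(\kk^2)$ with coefficients in $M$, shifted by one. We obtain an exact sequence
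\[
H_4(\fg(V))_{n_3=2}\to H_4(\fh(V))_{n_3=2}\to H_2(\fg(\kk^2),M).
\]
The last term has no $\fsl$-invariants by Proposition~\ref{prop:low}(2), so every invariant class lifts.
\end{proof}

A trivial generator has the effect of infinitely many adjoint ones. The argument is a version of Lazard elimination.

\begin{proposition}\label{prop:elimination}
If $L(2j)$ occurs in $H_k(\fg(\kk^3))$, then it occurs in $H_k(\Lie^{\TKK}(L(0)\oplus L(2)))$.
\end{proposition}

\begin{proof}
Let $\mathfrak n=\fg(\kk[t])$, with $\kk[t]$ regarded as a vector space. Multiplication by $t$ extends to a derivation of $\Lie(L(2)\otimes\kk[t])$ that commutes with $\fsl$. It therefore descends to a derivation $\delta$ of $\mathfrak n$. We claim that
\[
\Lie^{\TKK}(L(0)\oplus L(2))\cong\kk\delta\ltimes\mathfrak n .
\]
Indeed, the right side is generated by $\delta$ and $L(2)\otimes1$. Suppose that we are given a Lie algebra $\mathfrak l$ in $\TKK$, an invariant element $x\in\mathfrak l$, and a morphism $f\colon L(2)\to\mathfrak l$. The assignment $u\otimes t^i\mapsto\operatorname{ad}_x^if(u)$ extends to a morphism $\mathfrak n\to\mathfrak l$. It intertwines $\delta$ and $\operatorname{ad}_x$, since it does so on generators. This proves the universal property.

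The Hochschild--Serre sequence of the ideal $\mathfrak n$ embeds the cokernel of $\delta$ on $H_k(\mathfrak n)$ into $H_k(\kk\delta\ltimes\mathfrak n)$. The $L(2j)$-isotypic component of $H_k(\mathfrak n)$ is nonzero, because $\fg(\kk^3)$ is a retract of $\mathfrak n$. It is non-negatively graded by the total degree in $t$, and $\delta$ raises that degree by one. Its lowest nonzero part survives in the cokernel.
\end{proof}

\begin{proof}[Proof of the main theorem]
The case $U\cong L(2)\oplus L(2)$ is Theorem~\ref{th:two}. For any $U$, the $\fsl$-weights of $k$-chains are at most $2k$, which forces $j\le k$. The pairs $(2,0)$, $(2,1)$ and $(3,0)$ are excluded by Proposition~\ref{prop:low}.

All other pairs $(k,j)$ with $j\le k$ and $k\ge2$ occur for $U=L(2)^{\oplus3}$. Indeed, $(3,1)$ and $(4,0)$ occur by Proposition~\ref{prop:three}, and the rest by Theorem~\ref{th:two} and retraction. By Proposition~\ref{prop:elimination}, they all occur for $U=L(0)\oplus L(2)$ as well. Every remaining $U$ has one of these two objects as a direct summand.
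\end{proof}

\section{Some consequences for Jordan algebras}

We conclude with the three applications announced in the introduction.

\subsection{The character formula in degree thirteen}

Kashuba and Mathieu \cite[Lemma~1]{KM} define virtual $GL(V)$-characters $a$ and $b$ without constant term by the following requirement. In the alternating sum of the exterior powers of $a[L(2)]+b$, the multiplicity of $L(0)$ is $1$ and that of $L(2)$ is $-[V]$. Their Conjecture~1 predicts that $a$ is the character of $\Jord(V)$. For three generators, the predicted dimensions are confirmed in \cite{DH} up to degree $12$.

\begin{corollary}\label{cor:13}
The component of multidegree $(6,6,1)$ of the free Jordan algebra on three generators has dimension $6016$, whereas the predicted dimension is $6015$.
\end{corollary}

\begin{proof}
Consider the multidegrees bounded componentwise by $(6,6,1)$. There $\fg(V)$ and $\fh(V)$ coincide. By Corollary~\ref{cor:small}, a summand of homology with $j\le1$ and $P\ne\varnothing$ has $|P|\ge4$. The condition $n(j,P)\le13$ then forces $j=1$ and $P=\{1,2,4,5\}$, so $k=3$ and $\lambda=(4^6,2)$. The only partition of $12$ in $\calQ$ with at most four columns is $(4^3)$, so \eqref{eq:weights} gives multiplicity one in multidegree $(6,6,1)$.

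Thus the true characters of $\Jord(V)$ and $\calB(\Jord(V))$ satisfy the equations for $a$ and $b$ in all smaller multidegrees. In multidegree $(6,6,1)$, the multiplicity of $L(2)$ in the Euler characteristic is $-1$ instead of $0$. In each nonzero multidegree $\mathbf n$, the multiplicities of $L(2)$ and $L(0)$ are $-a_{\mathbf n}$ and $-b_{\mathbf n}$, plus terms determined by smaller multidegrees. So the prediction is correct below $(6,6,1)$, and is too small by one at $(6,6,1)$. The true dimension is that of the corresponding part of $R^+$, namely $\frac12\bigl(13\binom{12}6+\binom63\bigr)=6016$.
\end{proof}

\subsection{Finiteness properties}

Let $\widehat\fg_d=\fsl\ltimes\fg(\kk^d)$; this is the Tits--Allison--Gao algebra of the free unital Jordan algebra on $d$ generators. Lau and Mathieu \cite{LM} proved that it is finitely presented, hence of type $FP_2$, and asked whether it is of type $FP_\infty$. Using \cite{DH}, they showed that it is not for $d\ge3$.

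\begin{corollary}\label{cor:FP}
The Lie algebra $\widehat\fg_2$ is not of type $FP_4$. For $d\ge3$, the Lie algebra $\widehat\fg_d$ is not of type $FP_3$.
\end{corollary}

\begin{proof}
For a Lie algebra of type $FP_k$, the $k$-th homology with coefficients in a finite-dimensional module is finite-dimensional. By the Hochschild--Serre theorem, $H_k(\widehat\fg_d,L(2))$ has $(H_k(\fg(\kk^d))\otimes L(2))^{\fsl}$ as a direct summand. For $d\ge3$ and $k=3$, that space is infinite-dimensional by Proposition~\ref{prop:three}(1). For $d=2$ and $k=4$, it is infinite-dimensional by Theorem~\ref{th:two}, because for every $q\ge0$ the partition
\[
\lambda(1,\{1,2,4,5,6+q\})=(5+q,5^6,3,1^q)=(5+q,5^3,1^q)\cup(5^3,3)
\]
is a union of two elements of $\calQ$.
\end{proof}

\subsection{Special identities in three variables}

Let $\dim V=3$, let $J=\Jord(V)$, and let $I$ be the kernel of $J\to\SJord(V)$. Glennie \cite{Gl} showed that $I$ begins in degree $8$. Sverchkov \cite{Sv} proved that all its elements are consequences of the Glennie identity, when substitutions are allowed. We determine the minimal generators of $I$ as an ideal, that is, the minimal defining relations of the Jordan algebra $\SJord(V)$.

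\begin{theorem}\label{th:special}
There is an isomorphism of $GL(V)$-modules
\[
I/JI\cong\bigoplus_{q\ge0}S^{3,3,2}V\otimes S^qV.
\]
Thus $I$ has exactly $3\binom{n-6}2$ minimal generators in each degree $n\ge8$, and the free special Jordan algebra on three generators is not finitely presented.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:small}, only the summands with $j=1$ and $P=\{1,2,q+4\}$, $q\ge0$, can contribute to $H_2(\fh(V))^{\TKK}$. By Proposition~\ref{prop:compare}, $\fk/[\fg(V),\fk]$ has no trivial component, so the ideal $\fk$ is generated by its adjoint component $L(2)\otimes I$. The formulas of Section~\ref{sec:jordan} then show that the trivial component of $\fk$ is the image of $J\wedge I$ in $\calB(J)$. The multiplicity space of $L(2)$ in $[\fg(V),\fk]$ is therefore $JI+\partial_{J,J}(I)+\partial_{J,I}(J)=JI$. Hence $I/JI$ lies in degrees $n=q+8$, and its component of degree $n$ is $\Phi_\lambda(V)$, where
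\[
\lambda=\lambda(1,\{1,2,q+4\})=(q+3,3^4,1^{q+1}).
\]

To compute it, take the part of \eqref{eq:super} of degree $n$ in $v$, with one variable $x$ and with $y=(y_1,y_2,y_3)$. For a partition $\delta$ of $2n-a$ with at most three columns, let $c(a,\delta)$ be the coefficient of $x^as_{\delta'}(y)$. By the Pieri rule,
\begin{equation}\label{eq:pieri}
c(a,\delta)=\sum_{\beta\colon\ \beta/\delta\text{ is a horizontal }a\text{-strip}}\varphi_\beta .
\end{equation}
On the right of \eqref{eq:super}, a monomial that uses $u$ terms $v_lx^2$ and $w$ terms quadratic in $y$ has degree $n+u-w$ in $x$, and $w\le9$. The monomials with $w=9$ are divisible by $(y_1y_2y_3)^6$, so they contribute only when $\delta'_3\ge6$. It follows that
\begin{itemize}
\item $c(a,\delta)=0$ if $a<q-1$, and also if $a=q-1$ and $\delta'_3=5$;
\item if $\delta'_3=5$, then $c(q,\delta)$ is the character of the multiplicity space of $S^{\delta'}Y$ in $\Lambda^8(\Lambda^2Y\otimes V)\otimes S^q(Y\otimes V)$, where $\dim Y=3$.
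\end{itemize}

Let $\gamma$ consist of the first three columns of $\lambda$, so that $\gamma'=(q+6,5,5)$. Suppose that $\beta\ne\lambda$ and that $\beta/\gamma$ is a horizontal $q$-strip. Then $a:=\beta_1-3<q$, and $\beta/\delta$ is a horizontal $a$-strip, where $\delta$ consists of the first three columns of $\beta$. If $a=q-1$, then $\delta$ differs from $\gamma$ by one box, so $\delta'_3=5$. In all cases $c(a,\delta)=0$. Since characters have non-negative coefficients, \eqref{eq:pieri} gives $\varphi_\beta=0$. We conclude that $\varphi_\lambda=c(q,\gamma)$.

Finally, $\Lambda^2Y\otimes V$ has dimension nine, so
\[
\Lambda^8(\Lambda^2Y\otimes V)\cong(\det Y)^{5}\otimes Y\otimes S^{3,3,2}V.
\]
We have $S^{\gamma'}Y=(\det Y)^5\otimes S^{q+1}Y$. By the Cauchy formula and the Pieri rule, the multiplicity space of $S^{q+1}Y$ in $Y\otimes S^q(Y\otimes V)$ is $S^qV$. Thus $\Phi_\lambda(V)\cong S^{3,3,2}V\otimes S^qV$, of dimension $3\binom{q+2}2$.
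\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} B.~N.~Allison and Y.~Gao, \emph{Central quotients and coverings of Steinberg unitary Lie algebras}, Canad. J. Math. 48 (1996), 449--482.

\bibitem{Co} P.~M.~Cohn, \emph{On homomorphic images of special Jordan algebras}, Canad. J. Math. 6 (1954), 253--264.

\bibitem{DH} V.~Dotsenko and I.~R.~Hentzel, \emph{On the conjecture of Kashuba and Mathieu about free Jordan algebras}, arXiv:2507.00437.

\bibitem{DK} V.~Dotsenko and I.~Kashuba, \emph{The three graces in the Tits--Kantor--Koecher category}, Orbita Math. 2 (2025), 83--101; arXiv:2310.20635.

\bibitem{En} T.~J.~Enright, \emph{Analogues of Kostant's $\mathfrak u$-cohomology formulas for unitary highest weight modules}, J. Reine Angew. Math. 392 (1988), 27--36.

\bibitem{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976), 37--76.

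\bibitem{Gl} C.~M.~Glennie, \emph{Some identities valid in special Jordan algebras but not valid in all Jordan algebras}, Pacific J. Math. 16 (1966), 47--59.

\bibitem{JPW} T.~J\'ozefiak, P.~Pragacz and J.~Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque 87--88 (1981), 109--189.

\bibitem{KM} I.~Kashuba and O.~Mathieu, \emph{On the free Jordan algebras}, Adv. Math. 383 (2021), 107690; arXiv:1910.06841.

\bibitem{Ko} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{LM} M.~Lau and O.~Mathieu, \emph{Free Jordan algebras and representations of $\widehat{\mathfrak{sl}}_2(J)$}, arXiv:2502.07348.

\bibitem{LP} J.-L.~Loday and C.~Procesi, \emph{Homology of symplectic and orthogonal algebras}, Adv. Math. 69 (1988), 93--108.

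\bibitem{Mac60} I.~G.~Macdonald, \emph{Jordan algebras with three generators}, Proc. London Math. Soc. (3) 10 (1960), 395--408.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{SSW} S.~V~Sam, A.~Snowden and J.~Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. (N.S.) 19 (2013), 655--698; arXiv:1209.3509.

\bibitem{Sh} A.~I.~Shirshov, \emph{On special $J$-rings}, Mat. Sb. 38 (1956), 149--166.

\bibitem{Sv} S.~R.~Sverchkov, \emph{Jordan $s$-identities in three variables}, Algebra and Logic 50 (2011), 62--88.

\end{thebibliography}

\end{document}
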